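\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\MM}{\mathbb M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\widetilde e}
\newcommand{\tf}{\widetilde f}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Frac}{Frac}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
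\newtheorem{dfn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}

\title{Schur indices and simple modules for Hecke algebras of type $G(r,p,n)$ over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the simple modules of the cyclotomic Hecke algebras of type $G(r,p,n)$ over an arbitrary field, and we determine their endomorphism algebras. The field need not be perfect, and it need not contain roots of unity or the eigenvalues of the generators. For the usual relation $(T_i+1)(T_i-q)=0$, every Schur index is $1$ and the endomorphism fields are given explicitly. This also yields the smallest splitting field when $n\geq3$. For an irreducible quadratic relation with nonzero linear term, Schur index $2$ occurs. We give a product formula for the corresponding quaternion algebra in terms of the central character. In both cases we obtain a closed formula for the number of simple modules. These results extend those of [J. Hu, Represent. Theory 11 (2007), 16--44] and of its sequels, which concern splitting fields.
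\end{abstract}

\section{Introduction}

Over a sufficiently large field, the simple modules of affine and cyclotomic Hecke algebras of type $A$ are the vertices of a crystal (\cite{A}, \cite{AM}, \cite{Gr}). Clifford theory carries this description to the Hecke algebra $\cH(r,p,n)$ of type $G(r,p,n)$. Hu \cite{H1} did this for $G(p,p,n)$ over a splitting field containing a primitive $p$-th root of unity. Using work of Naito--Sagaki \cite{NS}, he also counted the simple modules, which extended Geck's result \cite{Ge} for type $D_n$. The general type $G(r,p,n)$ was treated by Genet--Jacon \cite{GJ} over $\mathbb C$, and by Hu \cite{H2} in characteristic prime to $p$. Later Hu--Mathas--Rostam \cite{HMR} proved that these algebras are graded skew cellular and classified their graded simple modules.

In these works the ground field contains a primitive $p$-th root of unity and the eigenvalues of the generators. The algebras are defined over much smaller fields, because only the coefficients of the defining polynomials are needed. Over such a field, simple modules are fused by the Galois group, inseparable extensions intervene, and endomorphism algebras may be noncommutative. For the generic, semisimple algebras the splitting fields were found by Malle \cite{Ma}.

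In this paper we determine the simple modules and their endomorphism algebras over any field. We label the absolutely simple modules of the affine Hecke algebra by chains of polynomials, which encode aperiodic multisegments. For the usual quadratic relation, with arbitrary invertible parameters, the answer can be read off from the coefficients of these polynomials, and all Schur indices are $1$ (Theorem \ref{main1}). We then let the quadratic relation be irreducible over the ground field. The Galois group now reverses the orientation of the underlying quiver, and quaternion algebras appear. We compute them by a formula that is valid in every characteristic and at roots of unity (Theorem \ref{main2}). The only quadratic relation with invertible roots that we do not treat is $T_i^2=b$ with $b$ a non-square. It does not arise in the setting of the papers cited above.

Several of our arguments have precedents. Restriction from the affine Hecke algebra was used by Ram--Ramagge \cite{RR}. Our use of a loop variable follows the theory of quantum loop modules \cite{CG}, where the number of components is governed by the Drinfeld polynomials. Fields of definition for hyper loop algebras were studied in \cite{JM}. In Section 5 we use the renormalization of intertwiners from \cite{KKK}.

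Section 2 fixes notation and states the known results that we need. The two classification theorems are stated in Section 3 and proved in Sections 4 and 5. Section 6 gives the formula for the number of simple modules (Theorem \ref{main3}).

\section{Preliminaries}

Let $K$ be a field, $\Omega$ an algebraic closure of $K$, and $\Gamma=\Aut(\Omega/K)$. Let $u,v\in\Omega^\times$ with $u+v,\,uv\in K$. Put
$$q=-u/v,\qquad K'=K(u),\qquad \Gamma'=\Aut(\Omega/K').$$
\emph{We assume throughout that $K'=K$ or $u+v\neq0$.} The usual setting is $(u,v)=(q,-1)$ with $q\in K^\times$. If $K'\ne K$, then $K'/K$ is separable, $q\neq\pm1$, and the elements of $\Gamma\setminus\Gamma'$ interchange $u$ and $v$ and so invert $q$. Let $e$ be the least positive integer with $1+q+\cdots+q^{e-1}=0$, and put $e=\infty$ if there is none.

The affine Hecke algebra $A=A_n$ is the $K$-algebra generated by $T_1,\dots,T_{n-1}$, which satisfy the braid relations, and by commuting elements $X_1^{\pm1},\dots,X_n^{\pm1}$, subject to
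$$(T_i-u)(T_i-v)=0,\qquad T_iX_iT_i=-uvX_{i+1},\qquad T_iX_j=X_jT_i\quad(j\neq i,i+1).$$
Over $K'$, the elements $-T_i/v$ and $X_j$ satisfy the usual relations with parameter $q$. We grade $A$ by $\deg T_i=0$ and $\deg X_j=1$. For a $\Z$-graded ring $B$, we write $B^{(p)}$ for the sum of its components of degree divisible by $p$.

Let $p,d,n\geq1$ and $r=pd$. Let $f\in K[x]$ be monic of degree $d$ with $f(0)\neq0$, and put $F(x)=f(x^p)$. The Ariki--Koike algebra is $\cH(r,n)=A/(F(X_1))$, and $T_0$ denotes the image of $X_1$. The Hecke algebra $\cH(r,p,n)$ is the subalgebra generated by
$$T_0^p,\quad T_1^*=T_0^{-1}T_1T_0,\quad T_1,\dots,T_{n-1}.$$
The algebra of \cite{H1} is the case $f=x-1$, $v=-1$.

\begin{lem}\label{veronese}
$\cH(r,p,n)$ is the image of $A^{(p)}$ in $\cH(r,n)$.
\end{lem}

\begin{proof}
Since $T_0$ commutes with $T_1^*T_1$, we have $T_0^{-1}T_1^*T_0=T_1^*T_1(T_1^*)^{-1}$. Hence $T_0$ normalizes $\cH(r,p,n)$, and $\cH(r,n)=\sum_{j=0}^{p-1}T_0^j\cH(r,p,n)$. The algebra $\cH(r,n)$ inherits a $\Z/p\Z$-grading from $A$, and the $j$-th summand lies in degree $j$.
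\end{proof}

All modules are finite-dimensional unless they carry a variable $t$ or $h$. The \emph{weights} of an $A\otimes\Omega$-module are the simultaneous eigenvalues of $(X_1,\dots,X_n)$, and its weight spaces are the generalized eigenspaces. By the shuffle lemma, the weights of $\Ind(V_1\boxtimes V_2)$ are the shuffles of the weights of $V_1$ and $V_2$, counted with multiplicity. For $K\subseteq k\subseteq\Omega$, a \emph{$k$-form} of $V$ is an $A\otimes k$-module $V_k$ with $V_k\otimes_k\Omega\cong V$. It is unique up to isomorphism if it exists.

\begin{dfn}
A \emph{chain} of size $n$ is a sequence $\bR=(R_1,R_2,\dots)$ of monic polynomials in $\Omega[x]$ such that
$$R_k(0)\neq0,\qquad R_{k+1}\mid R_k,\qquad \textstyle\sum_k\deg R_k=n,$$
and, if $e<\infty$, no $R_k/R_{k+1}$ has a factor of the form $x^e-c$.
\end{dfn}

Each root $a$ of $R_k/R_{k+1}$, counted with multiplicity, gives a segment $(a,qa,\dots,q^{k-1}a)$. For $q\neq1$, this identifies chains with aperiodic multisegments. Let $C(\bR)$ be the multiset of the $n$ entries of these segments. Let $\rho_k(a)$ be the multiplicity of $a$ as a root of $R_k$, and put
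$$\delta_k(a)=\rho_k(a)-\rho_k(qa).$$

Let $D$ be a simple $A_n\otimes\Omega$-module. We write $\eps_a(D)$ for the largest $k$ such that some weight of $D$ begins with $k$ entries equal to $a$. We write $\te_aD$ for the socle of the generalized $a$-eigenspace of $X_1$, regarded as an $A_{n-1}\otimes\Omega$-module.

\begin{thm}[\cite{Gr}, \cite{GV}, \cite{LTV}]\label{known}
Suppose that $q\neq1$, and let $D$ be a simple $A_n\otimes\Omega$-module.
\begin{enumerate}
\item The module $L(a^k)=\Ind(a\boxtimes\cdots\boxtimes a)$ is simple. If $k=\eps_a(D)$, then $\te_a^kD$ is simple, and the weight spaces of $D$ whose weights begin with $k$ entries $a$ add up to $L(a^k)\boxtimes\te_a^kD$.
\item The minimal polynomial of $X_1$ on $D$ is $\prod_a(x-a)^{\eps_a(D)}$.
\item The simple modules, for all $n$, form the crystal $B(\infty)$ of the graph on $\Omega^\times$ with an edge from each $a$ to $qa$. They are labelled bijectively as $D(\bR)$, for chains $\bR$, so that $D(\bR)$ has central character $C(\bR)$ and
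$$\eps_a(D(\bR))=\max_{k\ge1}\delta_k(a).$$
If this maximum is positive and $k$ is the largest index attaining it, then $\te_a$ deletes the first entry of one segment of length $k$ beginning with $a$.
\end{enumerate}
\end{thm}

Part 1 is in \cite[\S3]{GV}. Part 2 and the identification with $B(\infty)$ are \cite[Theorems 9.13 and 14.3]{Gr}, after the reduction to one $q$-orbit in \cite[\S6.2]{Gr}; see also \cite{V} and \cite{LV}. The model of $B(\infty)$ is \cite[Theorem 4.1]{LTV}, in the convention of \cite[\S2.2]{AJL}. Some of these sources work with $X_n$. The automorphism $X_j\mapsto X_{n+1-j}$, $T_i\mapsto u+v-T_{n-i}$ converts their statements to ours.

If $q=1$, then $A\otimes\Omega=\Omega[X_1^{\pm1},\dots,X_n^{\pm1}]\rtimes\mathfrak S_n$. A chain is then a family of $e$-regular partitions $\lambda(a)$, where $\lambda(a)$ has $\rho_k(a)$ parts of size at least $k$. We let $D(\bR)$ be induced from the outer product of the simple symmetric group modules $D^{\lambda(a)}$, with the $X_j$ acting as $a$ on the factor indexed by $a$. By Clifford theory these are all the simple modules.

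Let $\partial_q$ be the linear operator $x^k\mapsto(1+q+\cdots+q^{k-1})x^{k-1}$, and define
$$\cX_n(q,F)=\{\text{chains $\bR$ of size $n$ with $R_k\mid F\,\partial_qR_k$ for all $k$}\}.$$

\begin{lem}\label{cyclo}
$D(\bR)$ is killed by $F(X_1)$ if and only if $\bR\in\cX_n(q,F)$. In that case every root of $R_1$ has the form $q^ia$ with $F(a)=0$.
\end{lem}

\begin{proof}
Let $q\neq1$. The condition is equivalent to $R_k(x)\mid F(x)R_k(qx)$. This says that $\delta_k(a)$ is at most the multiplicity of $a$ in $F$, so Theorem \ref{known} applies. On a $q$-orbit without roots of $F$ we get $\rho_k(a)\le\rho_k(qa)$. Hence each $\rho_k$ vanishes there, by finiteness of the support if $e=\infty$ and by aperiodicity otherwise.

Let $q=1$. Then $X_1$ is diagonalizable, and its eigenvalues are the roots of $R_1$. If these are roots of $F$, the condition holds. Conversely, let $a$ be a root of $R_1$, and take the largest $k$ with $R_k(a)=0$. Then $0<\rho_k(a)<e$, so $\partial_1R_k$ vanishes at $a$ to order exactly $\rho_k(a)-1$. The condition now forces $F(a)=0$.
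\end{proof}

Put $G=\mu_p(\Omega)\rtimes\Gamma$ and $G'=\mu_p(\Omega)\rtimes\Gamma'$. An element $g=(\zeta,\gamma)$ acts on $\Omega^\times$ by $ga=\zeta\gamma(a)$. It acts on modules by conjugating with $\gamma$ and then multiplying each $X_j$ by $\zeta$. We define $g\bR$ by $D(g\bR)\cong gD(\bR)$. For $q\ne1$ we have $\te_{ga}(gD)\cong g(\te_aD)$, so the action is given by the rule
\begin{equation}\label{action}
g\bigl(\tf_{a_1}\cdots\tf_{a_n}\emptyset\bigr)=\tf_{ga_1}\cdots\tf_{ga_n}\emptyset,
\end{equation}
where $\tf_a$ is the inverse of $\te_a$. For $g\in G'$ and any $q$, the chain $g\bR$ is obtained by applying $g$ to the roots of the $R_k$, because $g$ commutes with multiplication by $q$. In the same way, multiplying the $X_j$ by any scalar multiplies the roots by that scalar.

\section{Classification of simple $\cH(r,p,n)$-modules}

Suppose for the moment that $K$ is a splitting field containing $u$, the roots of $F$ and a primitive $p$-th root of unity. Then the restriction of a simple $\cH(r,n)$-module to $\cH(r,p,n)$ has as many summands as its stabilizer in $\mu_p$ has elements. This stabilizer was described in \cite[Theorems 3.6, 3.8 and 3.9]{H1}, \cite{GJ} and \cite{H2}. Over a general field we use the following invariants.

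\begin{dfn}
For a chain $\bR$ of size $n\ge1$, write $R_k=\sum_{s\geq0}c_{k,s}x^{\deg R_k-s}$. A \emph{monomial of degree $s$} is an expression $\prod c_{k,i}^{\,h_{k,i}}$ in the nonzero coefficients, with $h_{k,i}\in\Z$ and $\sum ih_{k,i}=s$. Let $E(\bR)$ be the field generated over $K'$ by the monomials of degree divisible by $p$. Let $m(\bR)$ be the largest divisor $m$ of $p$ such that every $R_k$ lies in $\Omega[x^m]$. Put $N(\bR)=\dim_\Omega D(\bR)/m(\bR)$.
\end{dfn}

Note that $m(\bR)$ divides $n$. Our first main result covers the usual quadratic relation.

\begin{thm}\label{main1}
Suppose that $K'=K$. Then
$$\cH(r,p,n)/\rad\cH(r,p,n)\;\cong\prod_{\bR\in\cX_n(q,F)/G}\Mat_{N(\bR)}\bigl(E(\bR)\bigr)^{m(\bR)}.$$
The $m(\bR)$ simple modules attached to $\bR$ are the simple submodules of the restriction of $D(\bR)$. In particular, every Schur index is $1$.
\end{thm}

The proof is given in Section 4. After \cite[Theorem 3.9]{H1} it is asked whether $\cH(p,p,n)$ splits over every field containing a primitive $p$-th root of unity; compare \cite{HMR}. We obtain a necessary and sufficient condition for splitting.

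\begin{cor}
If $K$ contains $u$, and contains $a^p$ and $b/a$ for all roots $a,b$ of $F$, then $\cH(r,p,n)$ is split over $K$. For $n\geq3$ the converse holds.
\end{cor}

\begin{proof}
Fix a root $a$ of $F$. Under the stated condition, Lemma \ref{cyclo} gives $c_{k,s}\in a^sK$, so $E(\bR)=K$ for every $\bR$. Conversely, suppose that the algebra is split. It has a one-dimensional module over $\Omega$ with $T_i=u$ and $T_0^p=a^p$, so $u,a^p\in K$. For a root $b\neq a$, take $R_1=(x-a)(x-b)$ and $R_2=\cdots=R_{n-1}=x-a$. This chain lies in $\cX_n(q,F)$, and $b/a=ab/a^2\in E(\bR)$.
\end{proof}

Now suppose that $K'\neq K$. For $a,b\in\Omega^\times$ put
$$\langle a,b\rangle=\begin{cases}ua+vb,&\text{if }b\neq qa,\\ (u-v)ua,&\text{if }b=qa.\end{cases}$$
This is never zero. For a multiset $C=\{a_1,\dots,a_n\}$ in which $a$ has multiplicity $\nu(a)$, define
\begin{equation}\label{Delta}
\Delta_0(C)=\prod_{i\neq j}\langle a_i,a_j\rangle,\qquad
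\Delta(C)=(-1)^{\sum_a\lfloor\nu(a)\nu(qa)/4\rfloor}\,\Delta_0(C).
\end{equation}
For a separable quadratic extension $E/E_0$ and $\theta\in E_0^\times$, let $(E/E_0,\theta)$ be the quaternion algebra $E\oplus EJ$ with $J^2=\theta$ and $Jy=\bar yJ$ for $y\in E$.

\begin{thm}\label{main2}
Suppose that $K'\neq K$ and $u+v\neq0$. The algebra $\cH(r,p,n)/\rad\cH(r,p,n)$ is the product, over $\bR\in\cX_n(q,F)/G$, of the following algebras. Write $m$, $N$, $E$ for $m(\bR)$, $N(\bR)$, $E(\bR)$.
\begin{enumerate}
\item If no element of $G\setminus G'$ fixes $\bR$, the factor is $\Mat_N(E)^m$.
\item If some element of $G\setminus G'$ fixes $\bR$ and $m\nmid\binom n2$, the factor is $\Mat_N(E)^{m/2}$.
\item Suppose that $(\zeta,\gamma)\in G\setminus G'$ fixes $\bR$ and $m\mid\binom n2$. Then $\gamma$ induces an involution of $E$; let $E_0$ be its fixed field. The factor is a product of $m$ central simple $E_0$-algebras of degree $N$. Each is Brauer equivalent to
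$$\Bigl(E/E_0,\ \frac{\Delta(C(\bR))}{\zeta^s\,c\,\gamma(c)}\Bigr),$$
where $c$ is any monomial of degree $s\equiv\binom n2\pmod p$.
\end{enumerate}
\end{thm}

Thus the Schur index is $2$ exactly when we are in case 3 and the displayed element is not a norm from $E$. For $p=1$ one may take $c=1$, and the theorem gives the Brauer classes of all simple modules of Ariki--Koike algebras. The proof is given in Section 5.

\begin{exa}\label{ex}
Let $K=\Q$ and $T_i^2+T_i+1=0$. Then $u=\omega$ is a primitive cube root of unity, and $q=-\omega^2$ has order $6$.

For $r=p=1$ and $n=3$, the two-dimensional module has $C=\{1,q,q^{-1}\}$, and (\ref{Delta}) gives $\Delta(C)=-18$. The algebra $(\Q(\omega)/\Q,-18)$ is the algebra of rational Hamilton quaternions. This agrees with the classical fact that the representation is the quaternionic one of $\mathrm{SL}_2(\mathbb F_3)$.

For $r=p=n=3$ and $f=x-1$, take $\bR=(x^3-1,1,\dots)$. Then $m=3$, $N=2$ and $\Delta=-8$, and we may take $\zeta=1$ and $c=-1$. We obtain three more copies of the same division algebra.
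\end{exa}

\section{Proof of Theorem \ref{main1}}

We first find the field of definition of $D(\bR)$. We then apply the result over a rational function field in order to describe the restriction to $A^{(p)}$. The first three lemmas do not require $K'=K$.

\begin{lem}\label{peel}
Let $O\subset\Omega^\times$ and let $D$ be simple. Let $l$ be maximal such that some weight of $D$ has its first $l$ entries in $O$. For any module $V$, let $W(V)$ be the sum of the weight spaces with this property. Then $W(D)\cong L\boxtimes D'$, where $L$ and $D'$ are simple and $\eps_a(D')=0$ for $a\in O$. The module $\Ind(L\boxtimes D')$ has simple head $D$, and $D$ occurs in it only once.
\end{lem}

\begin{proof}
Choose a simple submodule $L\boxtimes D'$ of $W(D)$ for the subalgebra $A_l\otimes A_{n-l}\otimes\Omega$. Maximality of $l$ gives $\eps_a(D')=0$ for $a\in O$. By Frobenius reciprocity, $D$ is a quotient of $V=\Ind(L\boxtimes D')$. By the shuffle lemma, $W(V)=L\boxtimes D'$. This is simple and generates $V$, so every proper submodule of $V$ is killed by $W$. All the assertions follow because $W$ is exact.
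\end{proof}

Call a finite set $O\subset\Omega^\times$ \emph{unlinked} if $O\cap qO=\emptyset$. Let $\mathcal P$ be the quotient of $A_l\otimes K'$ by the left ideal generated by the $T_i-u$. It is free of rank one over $K'[X_1^{\pm1},\dots,X_l^{\pm1}]$, and so free of rank $l!$ over the symmetric Laurent polynomials.

\begin{lem}\label{kato}
Let $q\neq1$, and let $P$ be monic of degree $l$ with an unlinked set of roots. There is a unique simple module $L(P)$ whose central character is the multiset of roots of $P$. It is induced from the roots taken in any order, and has dimension $l!$. If $P\in K'[x]$, then the specialization of $\mathcal P$ at this central character is a $K'$-form of $L(P)$.
\end{lem}

\begin{proof}
Only segments of length one are possible, which gives uniqueness. Write $P=\prod(x-b_i)^{k_i}$ with the $b_i$ distinct. By Theorem \ref{known}, the weight $(b_1^{k_1},b_2^{k_2},\dots)$ has multiplicity $\prod k_i!$ in $L(P)$. It has the same multiplicity in the induced module, all of whose composition factors are $L(P)$. So the induced module is simple. The last assertion follows by comparing dimensions.
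\end{proof}

\begin{lem}\label{reduce}
Let $q\neq1$, let $O$ be unlinked, and let $D=D(\bR)$. Put
$$\kappa_k(a)=\max_{j\geq k}\delta_j(a),\qquad P_k=\prod_{a\in O}(x-a)^{\kappa_k(a)}.$$
Then, in Lemma \ref{peel}, $L=L(P_1)$ and $D'=D(\bR')$, where up to scalar factors
\begin{equation}\label{forward}
R'_k(x)=R_k(x)\,P_{k+1}(x/q)/P_k(x).
\end{equation}
Moreover,
\begin{equation}\label{backward}
P_{k+1}=\gcd\Bigl(P_k,\ \frac{R'_k(qx)}{\gcd(R'_k(x),R'_k(qx))}\Bigr).
\end{equation}
\end{lem}

\begin{proof}
Apply $\te_a$ once, and let $k$ be the index in Theorem \ref{known}(3). Then $\rho_j(a)$ drops by $1$ for $j\le k$, and $\rho_j(qa)$ rises by $1$ for $j<k$. So $\delta_j(a)$ drops by $2$ for $j<k$, drops by $1$ for $j=k$, and is unchanged for $j>k$. Hence $\kappa_j(a)$ drops by $1$ for $j\leq k$ and is otherwise unchanged. It follows that $\rho_j(a)-\kappa_j(a)$ and $\rho_j(qa)+\kappa_{j+1}(a)$ are preserved.

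After $\kappa_1(a)$ steps all the $\kappa_j(a)$ vanish. The pairs $\{a,qa\}$ with $a\in O$ are disjoint, so these processes do not affect one another. Together they produce the chain (\ref{forward}), for which $\eps_a=0$ for all $a\in O$. By Theorem \ref{known}(1) and Lemma \ref{kato}, $D$ is a quotient of $\Ind(L(P_1)\boxtimes D(\bR'))$. The shuffle lemma now gives $l=\deg P_1$ and $W(D)=L(P_1)\boxtimes D(\bR')$.

Finally, at each $a\in O$ we have $\delta'_k=\delta_k-\kappa_k-\kappa_{k+1}$ and $\kappa_k=\max(\delta_k,\kappa_{k+1})$. Thus $\kappa_{k+1}=\min(\kappa_k,-\delta'_k)$, which is (\ref{backward}).
\end{proof}

We shall use the following observation twice. Suppose that $q\neq1$, that $\bR$ is $\Gamma'$-invariant, and that $R_1(a)=0$. Then
\begin{equation}\label{unlinked}
\Gamma'a\text{ is unlinked.}
\end{equation}
Otherwise $\Gamma'a$ would contain every $q^ia$, and these would all be roots of the same quotient $R_k/R_{k+1}$. This is impossible for a chain.

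For the rest of this section we assume that $K'=K$.

\begin{prop}\label{form}
$D(\bR)$ has a $K$-form if and only if every $R_k$ lies in $K[x]$.
\end{prop}

\begin{proof}
Either condition implies that $\bR$ is $\Gamma$-invariant, so we assume this.

First let $q\neq1$. We use induction on $n$, the case $n=0$ being trivial. Choose an eigenvalue $a$ of $X_1$ on $D=D(\bR)$. Let $\pi\in K[x]$ be its minimal polynomial, and put $O=\Gamma a$. By (\ref{unlinked}), Lemma \ref{reduce} applies.

Suppose that all $R_k\in K[x]$. The polynomial $P_k$ is the largest power of $\pi$ dividing the least common multiple of the polynomials $R_j(x)/\gcd(R_j(x),R_j(qx))$ with $j\geq k$. Hence $P_k$ and $R'_k$ lie in $K[x]$. By Lemma \ref{kato} and induction, $\Ind(L\boxtimes D')$ has a $K$-form. Let $S$ be a composition factor of this form such that $D$ occurs in $S\otimes\Omega$. The composition factors of $S\otimes\Omega$ are $\Gamma$-conjugate, so they are all isomorphic to $D$. Since $D$ occurs only once, $S$ is a $K$-form of $D$.

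Conversely, suppose that $D$ has a $K$-form. The space $W(D)$ is the common generalized kernel of $\pi(X_1),\dots,\pi(X_l)$, so it has a $K$-form $W_K$. Up to sign, the elementary symmetric polynomials in $X_1,\dots,X_l$ act on $W_K$ by the coefficients of $P_1$. Thus $P_1\in K[x]$, and $L$ has a $K$-form $L_K$. Then $\operatorname{Hom}_{A_l}(L_K,W_K)$ is a $K$-form of $D'$. By induction $R'_k\in K[x]$. Now (\ref{backward}) gives $P_k\in K[x]$ for all $k$, and (\ref{forward}) gives $R_k\in K[x]$.

Now let $q=1$. If $D$ has a $K$-form, the minimal polynomial of $X_1$ lies in $K[x]$ and has no repeated root. So the roots of $R_1$ are separable over $K$, and $\Gamma$-invariance gives $R_k\in K[x]$.

Conversely, let all $R_k\in K[x]$. The roots are again separable, since they have multiplicity less than $e$ in each $R_k/R_{k+1}$. The module $D$ is a direct sum indexed by its weights $\mathbf a:\{1,\dots,n\}\to\Omega^\times$. The summand at $\mathbf a$ is the tensor product, over the fibres $\mathbf a^{-1}(b)$, of the modules $D^{\lambda(b)}$ for the symmetric groups on those fibres. It is defined over the prime field, and the summands at $\mathbf a$ and $\gamma\circ\mathbf a$ are identical. So the Galois group of the splitting field of $R_1$ acts semilinearly on the corresponding form of $D$, by permuting the summands. This action commutes with $A$, and Galois descent gives a $K$-form.
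\end{proof}

\begin{cor}\label{image}
The image of $A$ in $\End_\Omega D(\bR)$ is a full matrix algebra of size $\dim D(\bR)$ over the field $K(\bR)$ generated over $K$ by the coefficients of the $R_k$.
\end{cor}

\begin{proof}
The image $B$ is finite-dimensional over $K$ and spans $\End_\Omega D(\bR)$. So it is prime, hence simple, and its centre $Z$ is a field of scalars. The module $D(\bR)$ is stable under $\Aut(\Omega/Z)$, and it has a form over the separable closure of $Z$. By Proposition \ref{form}, the coefficients of $\bR$ are therefore separable over $Z$ and invariant, so they lie in $Z$. On the other hand, $D(\bR)$ has a $K(\bR)$-form, so $B$ lies in a matrix algebra over $K(\bR)$. This gives $Z=K(\bR)$, and the result follows by comparing dimensions.
\end{proof}

Fix a chain $\bR$ of size $n\geq1$, and put $D=D(\bR)$. Let $t$ be an indeterminate. Let $D_t$ be the module, over an algebraic closure of $\Omega(t)$, obtained from $D$ by multiplying each $X_j$ by $t$. Its chain has coefficients $c_{k,s}t^s$. Let $\FF\subset\Omega[t^{\pm1}]$ be the $K$-algebra generated by the nonzero ones among these and their inverses.

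This is a graded field, meaning that its nonzero homogeneous elements are invertible. In particular, graded $\FF$-modules are free. We have $\FF=\FF_0[\xi^{\pm1}]$, where $\xi$ is homogeneous of degree
$$w=\gcd\{s: c_{k,s}\ne0\text{ for some }k\},$$
and $m(\bR)=\gcd(p,w)$. Let $B\subset(\End_\Omega D)[t^{\pm1}]$ be the image of $A$ acting on $D_t$. It is graded by powers of $t$.

\begin{lem}\label{loop}
The centre of $B$ is $\FF$, and $B\cong\End_\FF(\MM)$ for a graded free $\FF$-module $\MM$ of rank $\dim D$.
\end{lem}

\begin{proof}
The centre of $B$ is $Z=B\cap\Omega[t^{\pm1}]$. Its degree zero part is a field, and the image of $X_1\cdots X_n$ is a unit of degree $n$. So $Z$ is a graded field. Put $k=\Frac Z$. Then $\Omega(t)$ is algebraic over $k$, and the image $kB$ of $A\otimes k$ has centre $k$. By Corollary \ref{image}, $kB\cong\Mat_{\dim D}(k)$ and $\FF\subset k$. By Proposition \ref{form}, $D_t$ has a form over $\Frac\FF$, so $Z\subset\Frac\FF$. A homogeneous element of $\Omega[t^{\pm1}]$ that lies in the fraction field of a graded subfield lies in that subfield, as one sees by comparing leading terms. Hence $Z=\FF$.

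Let $\MM$ be a nonzero graded left ideal of $B$ of least $\FF$-rank. It has no proper nonzero graded submodule. So the nonzero homogeneous elements of the $\Z$-graded ring $\End_B(\MM)$ are invertible, and this ring has no zero divisors. The same then holds for its localization $\End_{kB}(k\MM)$. Thus $k\MM$ is simple, and $\MM$ has rank $\dim D$. The map $B\to\End_\FF(\MM)$ is an injection of graded $\FF$-modules of equal rank, so it is bijective.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main1}.}
Write $m=m(\bR)$. Choose a homogeneous basis $(b_i)$ of $\MM$. Since $w\Z+p\Z=m\Z$, we may multiply the $b_i$ by powers of $\xi$ so that each $\deg b_i$ is congruent modulo $p$ to one of $0,\dots,m-1$. This divides the basis into $m$ classes. The element $X_1$ is a unit of degree $1$, so all homogeneous components of $\MM$ have the same $\FF_0$-dimension. Hence each class has $N(\bR)$ elements.

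The endomorphism that sends $b_j$ to $\xi^hb_i$ and kills the other basis vectors has degree $hw+\deg b_i-\deg b_j$. This is divisible by $p$ exactly when $b_i$ and $b_j$ are in the same class and $p\mid hw$. Therefore
$$B^{(p)}=\Mat_{N(\bR)}(\FF^{(p)})^m,$$
embedded as block diagonal matrices. Now set $t=1$. The matrix units of $B$ become matrix units of $\End_\Omega D$, and $\FF^{(p)}$ maps onto $E(\bR)$. So, in a suitable basis of $D$, the image of $A^{(p)}$ is the block diagonal algebra $\Mat_{N(\bR)}(E(\bR))^m$. Its simple modules are
\begin{equation}\label{Sj}
S(\bR,j)=\Bigl(\bigoplus_{s\equiv j\ (\mathrm{mod}\ p)}\MM_s\Bigr)\otimes_{\FF^{(p)}}E(\bR).
\end{equation}
Multiplication by $\xi$ shows that the isomorphism class depends only on $j$ modulo $m$. Distinct classes modulo $m$ give non-isomorphic modules.

Every simple $\cH(r,p,n)$-module occurs in the restriction of the regular $\cH(r,n)$-module, and hence in the restriction of a simple $\cH(r,n)$-module. The latter embeds in some $D(\bR)$ with $\bR\in\cX_n(q,F)$. By Lemmas \ref{veronese} and \ref{cyclo}, the modules (\ref{Sj}) with $\bR\in\cX_n(q,F)$ are therefore all the simple $\cH(r,p,n)$-modules.

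For $g\in G$, the modules $D$ and $gD$ have the same annihilator in $A^{(p)}$, so they give the same simple modules. Conversely, suppose that $D$ and another simple module $\widetilde D$ give a common simple module. After conjugating $\widetilde D$ by an element of $\Gamma$, the two have a common simple $A^{(p)}\otimes\Omega$-summand. Then $\widetilde D$ is a quotient of
$$A\otimes_{A^{(p)}}D\;\cong\;D\otimes_\Omega\Omega[t]/(t^p-1),$$
where $X_j$ acts on the right-hand side as $X_j\otimes t$. The composition factors of this module are the twists of $D$ by elements of $\mu_p(\Omega)$. Thus $\widetilde D$ lies in the $G$-orbit of $D$.\qed

\section{Proof of Theorem \ref{main2}}

In this section $K'\neq K$, and a bar denotes the nontrivial automorphism of $K'/K$. A \emph{conjugation of square $\theta\in K^\times$} on an $A\otimes K'$-module is a semilinear map $J$ that commutes with $A$ and satisfies $J^2=\theta$. Replacing $J$ by $yJ$ multiplies $\theta$ by $y\bar y$. We write $\theta\sim\theta'$ if $\theta/\theta'$ is a norm from $K'$. A simple $A\otimes\Omega$-module is \emph{self-conjugate} if it is $\Gamma$-stable and has a $K'$-form. The main step is the following.

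\begin{prop}\label{conj}
The $K'$-form of a self-conjugate module with central character $C$ has a conjugation of square $\Delta(C)$.
\end{prop}

We begin with a property of $\Delta_0$. Let $C_1$ and $C_2$ be the multisets of roots of two polynomials over $K$ with nonzero constant terms. Put $[C_1,C_2]=\prod_{a\in C_1,b\in C_2}\langle a,b\rangle$. This is the lowest nonzero coefficient of
\begin{equation}\label{resultant}
\prod_{a\in C_1,\,b\in C_2}\bigl(ua(1+uh)+vb(1+vh)\bigr)\in K'[h],
\end{equation}
so it lies in $K'$. For $\gamma\notin\Gamma'$, one checks in both cases of the definition that $\gamma\langle a,b\rangle=\langle\gamma b,\gamma a\rangle$. Hence $\overline{[C_1,C_2]}=[C_2,C_1]$. It follows that $\Delta_0(C_1)=[C_1,C_1]/\prod_{a\in C_1}((u+v)a)$ lies in $K$, and that
\begin{equation}\label{multiplicative}
\Delta_0(C_1\sqcup C_2)\sim\Delta_0(C_1)\Delta_0(C_2).
\end{equation}
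This applies to the central characters of self-conjugate modules.

The group $\Gamma$ acts on the undirected graph with edges $\{a,qa\}$. We say that a $\Gamma$-orbit $O$ has \emph{type} $0$, $1$ or $2$ according to the number of neighbours that each of its elements has in $O$. In the next three lemmas, $L$ is a self-conjugate module of size $l\geq1$ whose central character $C_L$ is supported on $O$.

\begin{lem}\label{type0}
If $O$ has type $0$, then $L_{K'}$ has a conjugation of square $\Delta_0(C_L)$.
\end{lem}

\begin{proof}
Let $\mathbf 1$ be the generator of $\mathcal P$. The relations
$$T_iX_i=X_{i+1}(T_i-u-v),\qquad T_iX_{i+1}=X_iT_i+(u+v)X_{i+1}$$
show that $T_i$ acts on $(uX_i+vX_{i+1})\mathbf 1$ as $v$. Put $\Pi=\prod_{i<j}(uX_i+vX_j)$. The quotient $\Pi/(uX_i+vX_{i+1})$ is symmetric in $X_i$ and $X_{i+1}$, so every $T_i$ acts on $\Pi\mathbf 1$ as $v$. Hence $J(y\mathbf 1)=\bar y\,\Pi\mathbf 1$, for $y\in A_l\otimes K'$, is a well-defined semilinear map commuting with $A_l$. Its square is the central element $\overline\Pi\,\Pi=\prod_{i\neq j}(uX_i+vX_j)$. By Lemma \ref{kato}, $J$ descends to $L_{K'}$, where its square is $\Delta_0(C_L)$.
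\end{proof}

\begin{lem}\label{type2}
$O$ does not have type $2$.
\end{lem}

\begin{proof}
Suppose that $qO=O$. By (\ref{unlinked}), $O$ contains an unlinked $\Gamma'$-orbit $O_1$. As $O$ consists of at most two $\Gamma'$-orbits, $O=O_1\sqcup qO_1$. Fix $\gamma\notin\Gamma'$. Both $\gamma$ and multiplication by $q$ interchange these two orbits.

We claim that $\gamma D\cong qD$ for every $\Gamma'$-stable simple module $D$ supported on $O$, where $qD$ is obtained by multiplying the $X_j$ by $q$. Apply Lemma \ref{reduce} to one of the two orbits that contains an eigenvalue of $X_1$. Then $D$ is the head of $\Ind(L(P)\boxtimes D')$, where $D'$ is $\Gamma'$-stable and $P$ has constant multiplicity on that orbit. So $\gamma L(P)\cong qL(P)$, and the claim follows by induction.

In particular $L\cong qL$. The chain of $L$ is then invariant under multiplication by $q$, which contradicts aperiodicity.
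\end{proof}

\begin{lem}\label{type1}
Let $O$ have type $1$, and put $O_1=\{a\in O:qa\in O\}$. Then all elements of $O$ have the same even multiplicity $2k$ in $C_L$, and $L_{K'}$ has a conjugation of square $(-1)^{k|O_1|}\Delta_0(C_L)$.
\end{lem}

\begin{proof}
We have $O=O_1\sqcup qO_1$. Fix $\gamma\notin\Gamma'$; it interchanges the two parts.

\emph{Step 1: the chain of $L$.} The only segments in $O$ are $(a)$, $(qa)$ and $(a,qa)$ with $a\in O_1$. Consider a simple module supported on $O$ in whose central character $a$ and $qa$ have equal multiplicities. Then $(a)$ and $(qa)$ occur equally often, say $x_a$ times. Let $(a,qa)$ occur $y_a$ times. Theorem \ref{known} gives $\eps_a=y_a$ and $\eps_{qa}=x_a$. Since $L$ is $\Gamma$-stable, its numbers $x_a$ and $y_a$ all have the same value $k$. So the multiplicities in $C_L$ are $2k$. Also, $L$ is the only simple module with central character $C_L$ and with $\eps_a=k$ for all $a\in O_1$.

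The second polynomial in the chain of $L$ is $P=\prod_{a\in O_1}(x-a)^k$. It lies in $K'[x]$ by Proposition \ref{form}. Put $n_1=\deg P$, so that $l=4n_1$. The module $M=D(P,P,1,\dots)$ has a $K'$-form. Its central character $C$ consists of $k$ copies of $O$, and $C_L=C\sqcup C$.

\emph{Step 2: $V=\Ind(M\boxtimes\gamma M)$ has simple head $L$, and $L$ occurs in $V$ only once.} Let $U$ be the sum of the weight spaces of $V$ whose weights have $n_1$ entries in $O_1$, then $2n_1$ entries in $qO_1$, and then $n_1$ entries in $O_1$. By Lemma \ref{reduce}, the weight spaces of $M$ whose first $n_1$ entries lie in $O_1$ have total dimension $(n_1!)^2$. The same holds for $\gamma M$ and $qO_1$. No weight of $\gamma M$ begins in $O_1$, since no weight of $M$ begins in $qO_1$. The shuffle lemma therefore gives
$$\dim U=(n_1!)^4\binom{2n_1}{n_1}=n_1!\,(2n_1)!\,n_1!.$$
By Lemma \ref{kato}, $U$ is a simple module for $A_{n_1}\otimes A_{2n_1}\otimes A_{n_1}\otimes\Omega$, with first factor $L(P)$. It meets $1\otimes(M\boxtimes\gamma M)$ nontrivially, so it generates $V$. As in Lemma \ref{peel}, $V$ has a simple head, which occurs only once and into which $U$ injects. For $a\in O_1$, this head has $\eps_a\geq k$ because of $U$, and $\eps_a\leq k$ by the shuffle lemma. By Step 1 it is $L$.

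\emph{Step 3: the conjugation.} The standard intertwiners $\varphi_i=X_iT_i-T_iX_i$ lie in $A_l$. They satisfy the braid relations and
$$\varphi_iX_j=X_{s_i(j)}\varphi_i,\qquad\varphi_i^2=(uX_i+vX_{i+1})(vX_i+uX_{i+1}).$$
Moreover $\varphi_\tau T_i=T_{\tau(i)}\varphi_\tau$ for any permutation $\tau$ with $\tau(i+1)=\tau(i)+1$. Take $\tau$ to be the involution that interchanges $i$ and $i+2n_1$ for $1\le i\leq2n_1$.

Let $M_h=M_{K'}[[h]]$, with each $X_j$ multiplied by $1+uh$. Let $\overline{M_h}$ be the same $A_{2n_1}[[h]]$-module, with $K'$ acting through the bar. Put $V_h=\Ind(M_h\boxtimes\overline{M_h})$, where the outer product is over $K'[[h]]$. Then $V_h/hV_h$ is a $K'$-form of $V$. The formula
$$J_h\bigl(y\otimes(m_1\otimes m_2)\bigr)=y\varphi_\tau\otimes(m_2\otimes m_1)\qquad(y\in A_l)$$
defines a semilinear map that commutes with $A_l$ and $h$. Its square is given by $\varphi_\tau^2$, which is symmetric in each of the two blocks of variables. So $J_h^2$ is the scalar
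$$\prod_{a,b\in C}\bigl(ua(1+uh)+vb(1+vh)\bigr)\bigl(va(1+uh)+ub(1+vh)\bigr).$$
The lowest nonzero coefficient of the first factor is $\langle a,b\rangle$. That of the second is $\langle b,a\rangle$ if $a\neq qb$, and $-\langle b,a\rangle$ if $a=qb$. The latter case occurs $k^2|O_1|$ times. So the lowest nonzero coefficient of $J_h^2$ is $(-1)^{k|O_1|}[C,C]^2$.

Divide $J_h$ by the largest possible power of $h$, and reduce modulo $h$. This gives a nonzero semilinear map $J$ on $V_{K'}$, and hence a nonzero homomorphism $\gamma V\to V$. Its image has the composition factor $\gamma L\cong L$, so it is surjective by Step 2. Thus $J^2\neq0$, which forces $J^2=(-1)^{k|O_1|}[C,C]^2$. The map $J$ preserves the unique maximal submodule of $V_{K'}$, so it descends to $L_{K'}$. Finally, $[C,C]^2\sim1$, and $\Delta_0(C_L)\sim\Delta_0(C)^2\sim1$ by (\ref{multiplicative}).
\end{proof}

\noindent{\bf Proof of Proposition \ref{conj}.}
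Let $D$ be self-conjugate, with central character $C$ and multiplicities $\nu$. Put $Y=\{a:qa\in\Gamma a\}$. We prove by induction on $n$ that $\nu$ is even on $Y$, and that $D_{K'}$ has a conjugation of square
\begin{equation}\label{square}
(-1)^{\sum_{a\in Y}\nu(a)/2}\,\Delta_0(C).
\end{equation}
This is clear for $n=0$. Otherwise, apply Lemma \ref{peel} to the $\Gamma$-orbit $O$ of an eigenvalue of $X_1$. The module $W(D)=L\boxtimes D'$ is $\Gamma$-stable and has a $K'$-form, as in the proof of Proposition \ref{form}. So if an element of $A_l\otimes K'$ acts on $L$ as a scalar, that scalar lies in $K'$. By Corollary \ref{image}, $L$ has a $K'$-form, and the same argument applies to $D'$. Thus $L$ and $D'$ are self-conjugate.

The assertion holds for $L$ by Lemmas \ref{type0}, \ref{type2} and \ref{type1}, and for $D'$ by induction. The tensor product of their conjugations induces a conjugation of $\Ind(L_{K'}\boxtimes D'_{K'})$. This descends to the simple head $D_{K'}$. By (\ref{multiplicative}), its square is (\ref{square}) up to a norm.

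It remains to compare the signs in (\ref{Delta}) and (\ref{square}). If $a\in Y$, then $\lfloor\nu(a)\nu(qa)/4\rfloor=(\nu(a)/2)^2\equiv\nu(a)/2\pmod 2$. If $a\notin Y$, then the stabilizer of the edge $\{a,qa\}$ fixes both ends, so it lies in $\Gamma'$. The $\Gamma$-orbit of this edge therefore has even size, and its contribution to the exponent in (\ref{Delta}) is even.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{main2}.}
Theorem \ref{main1}, applied over $K'$, describes the simple factors of $\cH(r,p,n)\otimes K'$ in terms of $G'$-orbits. As $K'/K$ is separable, the simple factors over $K$ correspond to the orbits of $\operatorname{Gal}(K'/K)$ on these. An orbit of size two gives a factor isomorphic to either of its members. In case 1, the $G$-orbit of $\bR$ consists of two $G'$-orbits, which are interchanged. This proves part 1.

Now suppose that $(\zeta,\gamma)\notin G'$ fixes $\bR$. Form $\FF$ and $\MM$ as in Lemma \ref{loop}, with ground field $K'$. Extend $\gamma$ to an automorphism $\widehat\gamma$ of the algebraic closure of $\Omega(t)$ with $\widehat\gamma(t)=\zeta t$. Then $\widehat\gamma D_t\cong D_t$. So $\widehat\gamma$ preserves $\FF$, which is the set of scalars in the image of $A\otimes K'$. Its square fixes $K'$ and the chain of $D_t$. Hence $\widehat\gamma$ induces an involution of $\FF$ that is nontrivial on $K'$. On $\FF^{(p)}$, evaluation at $t=1$ intertwines $\widehat\gamma$ with $\gamma$. So $\gamma$ induces an involution of $E$.

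The module $D_t$ is self-conjugate over the fixed field of $\widehat\gamma$ in $\Frac\FF$. By Proposition \ref{conj}, $\MM\otimes_\FF\Frac\FF$ has a conjugation $J$ with
$$J^2=\Delta(C(\bR))\,t^{n(n-1)}.$$
We may take $J$ to be homogeneous on $\MM$. Indeed, clearing denominators and taking a nonzero homogeneous component gives a homogeneous semilinear map $J_0$ on $\MM$ that commutes with $A$. By Schur's lemma, $J=(y_1/y_2)J_0$ with $y_1,y_2\in\FF$, and so $y_2\bar y_2J^2=y_1\bar y_1J_0^2$. As $J^2$ and $J_0^2$ are homogeneous, this equation persists when $y_1$ and $y_2$ are replaced by their leading terms.

Thus $J$ has degree $\binom n2$. By (\ref{Sj}), it induces semilinear isomorphisms
$$S(\bR,j)\longrightarrow S\bigl(\bR,j+\tbinom n2\bigr)$$
that commute with $A^{(p)}$. If $m\nmid\binom n2$, the Galois group therefore permutes these $m$ modules without fixed points. This proves part 2.

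If $m\mid\binom n2$, each module is fixed. A monomial $c$ as in part 3 exists, because $w\Z+p\Z=m\Z$. The map $(ct^s)^{-1}J$ has degree divisible by $p$. So it induces a semilinear map on each $S(\bR,j)$, with square
$$\theta=\Delta(C(\bR))/(\zeta^sc\,\gamma(c)).$$
The image of $A^{(p)}$ in $\End_{E_0}S(\bR,j)$ therefore lies in the centralizer of $Q=(E/E_0,\theta)$. This centralizer is central simple of degree $N$ over $E_0$, and is Brauer equivalent to $Q^{\mathrm{op}}\cong Q$. The image of $A^{(p)}$ spans $\Mat_N(E)$ over $K'$, so by comparing $K$-dimensions it is the whole centralizer. This proves part 3.\qed

\section{Closed formula for the number of simple $\cH(r,p,n)$-modules}

In this section we count the simple modules over $K$, extending \cite[Theorems 6.10 and 6.17]{H1} and \cite{H2}. As in those papers, fixed points are counted by the theorem of Naito--Sagaki. Its application to orientation-reversing automorphisms goes back to \cite{H3}.

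For $m\mid p$, put $F_m(x)=f(x^{p/m})$. We consider chains for the parameter $q^m$. An element $g=(\zeta,\gamma)$ acts on them as in Section 2, through the map $a\mapsto\zeta^m\gamma(a)$.

\begin{lem}\label{subst}
Let $m\mid p$. The set $\{\bR\in\cX_n(q,F):m\mid m(\bR)\}$ is empty unless $m\mid n$ and $e\nmid m$. In that case, the substitution $R_k(x)=S_k(x^m)$ identifies it $G$-equivariantly with $\cX_{n/m}(q^m,F_m)$.
\end{lem}

\begin{proof}
The condition $m\mid n$ is clearly necessary. If $e\mid m$, then a nonconstant polynomial in $x^m$ has a factor $x^e-c$, so the set is empty.

Let $e\nmid m$. If $q\neq1$, then $q^m\ne1$, and $P(x^m)$ vanishes on a whole $q$-orbit exactly when $P$ vanishes on a whole $q^m$-orbit. If $q=1$, then $m$ is invertible in $K$, and the substitution preserves the multiplicities of nonzero roots. So in both cases $\bR$ is a chain exactly when $\bS$ is. The divisibility conditions correspond because $F(x)=F_m(x^m)$ and
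$$\partial_q\bigl(S(x^m)\bigr)=(1+q+\cdots+q^{m-1})\,x^{m-1}(\partial_{q^m}S)(x^m).$$

Equivariance is clear for $G'$. For the other elements we have $q\neq1$. The set $O=\{a:a^m=b\}$ is then unlinked for every $b\in\Omega^\times$. Apply Lemma \ref{reduce} to $(\bS,\{b\})$ and to $(\bR,O)$. The formulas there show that the substitution carries the polynomial $P_1$ and the reduced chain of the first pair to those of the second. These data determine the original chain, and by (\ref{action}) their formation commutes with $G$. Equivariance follows by induction on the size of $\bS$.
\end{proof}

When $m$ is a power of the characteristic, this substitution is Kashiwara's similarity map \cite{K2}, up to relabelling the vertices.

We now define a series $\Phi_{m,g}(z)$ for $g\in G$ and $m\mid p$ with $e\nmid m$. First let $q\neq1$. Consider the finite graph with vertex set
$$I_m=\{q^{mi}a: F_m(a)=0,\ |i|\leq n\},$$
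with an edge from $a$ to $q^ma$ whenever both lie in $I_m$. Let $\alpha_a$ be the simple roots of the associated symmetric Kac--Moody algebra. Let $\Lambda$ be a dominant weight such that $(\Lambda,\alpha_a)$ is the multiplicity of $a$ in $F_m$. Then $g$ is a diagram automorphism that preserves these multiplicities.

For a $g$-orbit $O\subset I_m$, let $c_O$ be the number of edges joining a given vertex of $O$ to vertices of $O$. If $c_O\leq1$, put $\beta_O=(c_O+1)\sum_{a\in O}\alpha_a$. The orbit Lie algebra (\cite{FRS}, \cite{NS}) is the Kac--Moody algebra with simple roots $\beta_O$ and Cartan matrix $\bigl(2(\beta_O,\beta_{O'})/(\beta_O,\beta_O)\bigr)$. Its components are of finite or affine type, so its root multiplicities are known. Define
$$\Phi_{m,g}(z)=\prod_{\beta>0}\left(\frac{1-z^{\hgt\beta+(\Lambda,\beta)}}{1-z^{\hgt\beta}}\right)^{\mult\beta}.$$
Here $\beta$ runs over the positive roots of the orbit Lie algebra, and $\hgt$ is the height with respect to the $\alpha_a$. For $q=1$ define
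$$\Phi_{m,g}(z)=\prod_O\ \prod_{k\geq1,\ e\nmid k}\frac1{1-z^{k|O|}},$$
where $O$ runs over the $g$-orbits on the distinct roots of $F_m$.

Let $\sgn:G\to\{\pm1\}$ be the character with kernel $G'$. Let $\overline G$ be the quotient of $G$ by the subgroup of elements of $G'$ that fix every root of $F$. It is a finite group, and it acts on $\cX_n(q,F)$ and on each $I_m$.

\begin{thm}\label{main3}
Let $K$ be any field, and suppose that $K'=K$ or $u+v\neq0$. Then
$$\#\Irr\cH(r,p,n)=\frac1{|\overline G|}\sum_{\substack{m\mid\gcd(p,n)\\ e\nmid m}}\phi(m)\sum_{g\in\overline G}\sgn(g)^{n(n-1)/m}\,[z^{n/m}]\,\Phi_{m,g}(z),$$
where $\phi$ is Euler's function and $[z^k]$ denotes the coefficient of $z^k$.
\end{thm}

\begin{proof}
Put $\chi_m=\sgn^{n(n-1)/m}$. By Theorems \ref{main1} and \ref{main2}, the orbit of $\bR$ contributes $m(\bR)$ simple modules if its stabilizer lies in $G'$, and $\gcd(m(\bR),\binom n2)$ otherwise. In both cases this number is the sum of $\phi(m)$ over the divisors $m$ of $m(\bR)$ for which $\chi_m$ is trivial on the stabilizer.

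For a finite $\overline G$-set $\cX$, the number of orbits on whose stabilizers $\chi_m$ is trivial is $|\overline G|^{-1}\sum_g\chi_m(g)\,|\cX^g|$. By Lemma \ref{subst}, it remains to prove that
$$|\cX_{n/m}(q^m,F_m)^g|=[z^{n/m}]\,\Phi_{m,g}(z).$$
For $q=1$, a fixed chain is a choice of one $e$-regular partition for each orbit $O$, and the equality follows.

Let $q\neq1$. The chains in question are elements $b\in B(\infty)$ with $\eps_a(b)\leq(\Lambda,\alpha_a)$ for all $a$. Kashiwara's involution identifies the set of all such elements with $B(\Lambda)$, compatibly with depth and with diagram automorphisms \cite[\S8]{K1}. Elements of $B(\Lambda)$ of depth at most $n$ involve only vertices of $I_m$. By \cite[Theorem 4.2]{NS}, the $g$-fixed elements of $B(\Lambda)$ are in weight-preserving bijection with the crystal of highest weight $\Lambda$ for the orbit Lie algebra.

Let $\varrho$ be a Weyl vector, so that $(\varrho,\beta)=\hgt\beta$. Since $(\varrho,\beta_O)=(\beta_O,\beta_O)/2$, it is also a Weyl vector for the orbit Lie algebra. Let $\check W$ be the Weyl group of that algebra. For $\lambda=\Lambda+\varrho$ and for $\lambda=\varrho$, the denominator identity gives
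$$\sum_{y\in\check W}(-1)^{\ell(y)}z^{(\varrho,\lambda-y\lambda)}
=\sum_{y\in\check W}(-1)^{\ell(y)}z^{(\lambda,\varrho-y^{-1}\varrho)}
=\prod_{\beta>0}\bigl(1-z^{(\lambda,\beta)}\bigr)^{\mult\beta}.$$
By the Weyl--Kac formula, the quotient of these two series counts the fixed elements by depth. This quotient is $\Phi_{m,g}(z)$.
\end{proof}

\begin{exa}
Take $\cH(3,3,3)$ over $\Q$ with $T_i^2+T_i+1=0$, as in Example \ref{ex}. Then $\overline G\cong\mathfrak S_3$ acts on the hexagon $I_1$. The coefficient $[z^3]\Phi_{1,g}$ is $19$ for the identity, $1$ for each of the two rotations, and $3$ for each of the three reflections. For $m=3$, the coefficient $[z]\Phi_{3,g}$ is $1$ for every $g$. So there are $(19+2+9)/6+2=7$ simple modules over $\Q$. Over $\Q(\omega)$ there are $(19+2)/3+2=9$, in agreement with the example following \cite[Theorem 3.6]{H1}.
\end{exa}

\begin{thebibliography}{99}

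\bibitem{A} S. Ariki, On the classification of simple modules for cyclotomic Hecke algebras of type $G(m,1,n)$ and Kleshchev multipartitions, Osaka J. Math. 38 (2001), 827--837.

\bibitem{AJL} S. Ariki, N. Jacon and C. Lecouvey, The modular branching rule for affine Hecke algebras of type $A$, Adv. Math. 228 (2011), 481--526.

\bibitem{AM} S. Ariki and A. Mathas, The number of simple modules of the Hecke algebras of type $G(r,1,n)$, Math. Z. 233 (2000), 601--623.

\bibitem{CG} V. Chari and J. Greenstein, Quantum loop modules, Represent. Theory 7 (2003), 56--80.

\bibitem{FRS} J. Fuchs, U. Ray and C. Schweigert, Some automorphisms of generalized Kac--Moody algebras, J. Algebra 191 (1997), 518--540.

\bibitem{Ge} M. Geck, On the representation theory of Iwahori--Hecke algebras of extended finite Weyl groups, Represent. Theory 4 (2000), 370--397.

\bibitem{GJ} G. Genet and N. Jacon, Modular representations of cyclotomic Hecke algebras of type $G(r,p,n)$, Int. Math. Res. Not. (2006); arXiv:math/0409297.

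\bibitem{Gr} I. Grojnowski, Affine $\mathfrak{sl}_p$ controls the representation theory of the symmetric group and related Hecke algebras, arXiv:math/9907129.

\bibitem{GV} I. Grojnowski and M. Vazirani, Strong multiplicity one theorems for affine Hecke algebras of type $A$, Transform. Groups 6 (2001), 143--155.

\bibitem{H3} J. Hu, Mullineux involution and twisted affine Lie algebras, J. Algebra 304 (2006), 557--576.

\bibitem{H1} J. Hu, Crystal bases and simple modules for Hecke algebras of type $G(p,p,n)$, Represent. Theory 11 (2007), 16--44; arXiv:math/0506555.

\bibitem{H2} J. Hu, The number of simple modules for the Hecke algebras of type $G(r,p,n)$ (with an appendix by X. Cui), J. Algebra 321 (2009), 3375--3396.

\bibitem{HMR} J. Hu, A. Mathas and S. Rostam, Skew cellularity of the Hecke algebras of type $G(\ell,p,n)$, Represent. Theory 27 (2023); arXiv:2106.11459.

\bibitem{JM} D. Jakeli\'c and A. Moura, Finite-dimensional representations of hyper loop algebras over non-algebraically closed fields, Algebr. Represent. Theory 13 (2010), 271--301.

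\bibitem{KKK} S.-J. Kang, M. Kashiwara and M. Kim, Symmetric quiver Hecke algebras and $R$-matrices of quantum affine algebras, Invent. Math. 211 (2018), 591--685.

\bibitem{K1} M. Kashiwara, On crystal bases, CMS Conf. Proc. 16 (1995), 155--197.

\bibitem{K2} M. Kashiwara, Similarity of crystal bases, Contemp. Math. 194 (1996), 177--186.

\bibitem{LV} A. Lauda and M. Vazirani, Crystals from categorified quantum groups, Adv. Math. 228 (2011), 803--861.

\bibitem{LTV} B. Leclerc, J.-Y. Thibon and E. Vasserot, Zelevinsky's involution at roots of unity, J. Reine Angew. Math. 513 (1999), 33--51.

\bibitem{Ma} G. Malle, On the rationality and fake degrees of characters of cyclotomic algebras, J. Math. Sci. Univ. Tokyo 6 (1999), 647--677.

\bibitem{NS} S. Naito and D. Sagaki, Lakshmibai--Seshadri paths fixed by a diagram automorphism, J. Algebra 245 (2001), 395--412.

\bibitem{RR} A. Ram and J. Ramagge, Affine Hecke algebras, cyclotomic Hecke algebras and Clifford theory, arXiv:math/0401322.

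\bibitem{V} M. Vazirani, Parameterizing Hecke algebra modules: Bernstein--Zelevinsky multisegments, Kleshchev multipartitions, and crystal graphs, Transform. Groups 7 (2002), 267--303.

\end{thebibliography}
\end{document}
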